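\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\T{{\cal T}}
\def\Hst{{\cal H}_{st}}
\def\Sg{{\Sigma}}
\def\ep{{\epsilon}}
\def\hb{\hfill$\blacksquare$}

\title{A short proof of a theorem on three closed characteristics on non-degenerate star-shaped hypersurfaces in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it In this paper, we give a short proof of a theorem of Duan, Liu, Long, Qi and Wang: if a non-degenerate $C^3$
compact star-shaped hypersurface in $\R^6$ has fewer than three prime closed characteristics, then one of them has
Maslov-type index $0$ and another has Maslov-type index $-1$. A single counting inequality, based on Dirichlet's
approximation theorem, replaces the classification of the orbits and the generalized common index jump theorems.}
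\end{abstract}

\section{Introduction and main results}

Let $\Hst(2n)$ be the class of compact $C^3$ hypersurfaces $\Sg\subset\R^{2n}\setminus\{0\}$ which meet each ray from
the origin once and transversally. Write $j_\Sg$ for the gauge function of $\Sg$ and $J$ for the standard symplectic
matrix. A {\it closed characteristic} of period $\tau>0$ is a curve $y:\R\to\Sg$ with
\begin{equation}
\dot y=J\nabla j_\Sg(y),\qquad y(\tau)=y(0),
\end{equation}
taken up to a shift of time. It is {\it prime} when $\tau$ is its least period, and its $m$-th iterate $y^m$ is the
same curve with period $m\tau$. The prime closed characteristics form a set $\T(\Sg)$. The hypersurface is
{\it non-degenerate} when the Floquet multiplier $1$ of every $y^m$ has algebraic multiplicity exactly $2$.
The Maslov-type index $i(y,m)$ of $y^m$ is that of the linearized Hamiltonian flow of $j_\Sg^{\beta}$, where
$1<\beta<2$, and $\hat i(y)=\lim_{m\to\infty}i(y,m)/m$ is the mean index.

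A well known conjecture asserts that
\begin{equation}
{}^{\#}\T(\Sg)\ge n,\qquad \forall\;\Sg\in\Hst(2n). \label{conj}
\end{equation}
The first closed characteristic was found by P. Rabinowitz in \cite{Rab} of 1978. For strictly convex $\Sg$,
(\ref{conj}) was proved by Y. Long and C. Zhu in \cite{LoZ} of 2002 in the non-degenerate case, and by W. Wang, X. Hu
and Y. Long in \cite{WHL} of 2007 when $n=3$.

For non-degenerate star-shaped $\Sg$ with $n\ge2$, X. Hu and Y. Long found a second prime closed characteristic in
\cite{HuL} of 2002. In \cite{GuK} of 2016, J. Gutt and J. Kang obtained (\ref{conj}) for such $\Sg$ when no
Conley-Zehnder index is below $n-1$. In \cite{DLLW1} of 2018 and in \cite{DLLW2}, H. Duan, H. Liu, Y. Long and W. Wang
reduced the hypothesis to non-zero mean indices and the absence of a few index values (see also \cite{GGM}).
In \cite{FaZ} of 2026, Z. Fan and Z. Zhao obtained (\ref{conj}) when all mean indices are at least $1$.
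When $n=3$, three orbits are also known to exist if no mean index vanishes and no good iterate has Maslov-type index
$-1$; see Corollary 1.8 of \cite{Liu}, and the related results proved and surveyed in \cite{FaZ}.

The subject of this paper is the following theorem of H. Duan, H. Liu, Y. Long, Z. Qi and W. Wang of 2024. It assumes
nothing about mean indices or about the indices of iterates.

\medskip

{\bf Theorem 1.1.} (Theorem 1.1 of \cite{DLLQW}) {\it Let $\Sg\in\Hst(6)$ be non-degenerate. Suppose either that
(i) $i(y,1)\ne0$ for all $y\in\T(\Sg)$, or that (ii) $i(y,1)\ne-1$ for all $y\in\T(\Sg)$. Then ${}^{\#}\T(\Sg)\ge3$.}

\medskip

The proof in \cite{DLLQW} runs through the possible normal forms and initial indices of two orbits. It also calls on the
multiplicity theorems of \cite{HuL} and \cite{DLLW1} and on two generalizations of the common index jump theorem. The
proof below needs none of this. We quote only Viterbo's Morse theory with its mean index identities, and Long's
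iteration formula, all of which are also background in \cite{DLLQW}.

The idea is as follows. Put $\mu(y^m)=i(y,m)+1$. In $\R^6$, the sequence $\mu(y^m)$ is non-decreasing as soon as
$\mu(y)\ge1$. Suppose this holds for all prime orbits, and let $2s$ be the least even value of $\mu$ on them. Then one
Morse inequality shows that at least $s+1$ prime orbits have even $\mu$, and three orbits follow at once (see Theorem 4.1
below). Evaluating Morse inequalities at a common index jump is the method of \cite{DLLW1}, and it is combined with
monotonicity in Case 2 of Lemma 4.10 of \cite{DLLQW}. What we add is that, for a suitable truncation degree, one-sided
estimates are enough. We never have to locate the iterates at the center of the jump, so a single jump treats all normal
forms together.

It remains to exclude a zero mean index when there are only two orbits. In \cite{DLLW2} and \cite{DLLQW} this takes a
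homological argument of several steps in the degree which holds infinitely many iterates. We observe instead that the
{\it other} orbit would have $\mu=2$, and that this already violates a Morse inequality (see Theorem 4.2 below).

Throughout, $\N=\{1,2,\ldots\}$, and $[a]$ and $\{a\}$ are the integer and fractional parts of $a\in\R$. Homology has
rational coefficients.

\section{Critical point theory for closed characteristics in $\R^6$}

This section collects the Morse theory we need from \cite{Vit} and \cite{LLW}; the latter is written for $C^3$
hypersurfaces. Theorem 1.1 is trivial if $\T(\Sg)$ is infinite, so in the rest of the paper we assume:

\medskip

(F) {\bf $\Sg\in\Hst(6)$ is non-degenerate and $\T(\Sg)$ is finite.}

\medskip

From now on, the {\it index} of $y^m$ means its Conley-Zehnder index $\mu(y^m)=i(y,m)+1$. By Theorem 2.1 of \cite{HuL},
the Viterbo index used in \cite{Vit} and \cite{LLW} equals $\mu(y^m)-4$, and we shift their statements accordingly.

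Call $y\in\T(\Sg)$ {\it even} or {\it odd} according to the parity of $\mu(y)$. Call $y^m$ {\it good} if
$\mu(y^m)\equiv\mu(y)\pmod 2$. Set $\hat\chi(y)=(-1)^{\mu(y)}$ if $y^2$ is good, and $\hat\chi(y)=(-1)^{\mu(y)}/2$
otherwise. For $p\in\Z$, let $M_p$ be the number, possibly infinite, of good iterates of index $p$. Let $b_p=1$ for
$p=4,6,8,\ldots$, and $b_p=0$ for all other $p$.

\medskip

{\bf Theorem 2.1.} (cf. Theorem 1.2 of \cite{Vit} and Theorem 1.1 of \cite{LLW}) {\it With sums taken over
$y\in\T(\Sg)$, we have}
\begin{equation}
\sum_{\hat i(y)>0}\frac{\hat\chi(y)}{\hat i(y)}=\frac12,\qquad
\sum_{\hat i(y)<0}\frac{\hat\chi(y)}{\hat i(y)}=0. \label{res}
\end{equation}

For large $L=aT$, the closed characteristics of period less than $L$ correspond to the non-zero critical orbits of the
dual action functional $F_{a,K}$ of \cite{LLW} on the loop space $X=W^{1,2}(\R/T\Z,\R^6)$. These orbits lie between two
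sublevel sets $X^{-c}\subset X^{-\ep}$, with $c$ large and $\ep>0$ small. Write $H_p$ for $S^1$-equivariant homology in
degree $d(K)+p-4$, where $d(K)$ is the normalizing constant in (2.15) of \cite{LLW}. Put $h_p=\dim H_p(X^{-\ep},X^{-c})$,
and let $M_p^L$ count the good iterates of index $p$ and period less than $L$.

\medskip

{\bf Theorem 2.2.} (cf. Corollary 5.11 and Theorem 7.1 of \cite{Vit}; Proposition 4.2, Remark 4.4, Theorem 5.1 and the
beginning of Section 6 of \cite{LLW})

{\it (a) There are integers $u_p\ge0$ such that $M^L_p=h_p+u_{p-1}+u_p$ for all $p\in\Z$.

(b) $\dim H_p(X,X^{-c})=b_p$ for all $p\in\Z$.

(c) $H_p(X,X^{-\ep})=0$ if no closed characteristic of period at least $L$ has index in $[p-1,p+1]$.}

\medskip

We use this theorem only through the following two Morse inequalities.

\medskip

{\bf Corollary 2.3.} {\it If only finitely many closed characteristics have index in $[p,p+2]$, then
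\begin{equation}
M_p\le b_p+M_{p-1}+M_{p+1}. \label{local}
\end{equation}
If all mean indices are positive, then (\ref{local}) holds for every $p$, and}
\begin{equation}
\sum_{p\le q}(-1)^pM_p\le\sum_{p\le q}b_p\qquad\mbox{\it for every odd } q. \label{global}
\end{equation}

{\bf Proof.} Take $L$ larger than the periods of all closed characteristics with index in $[p,p+2]$. Then $M_p^L=M_p$,
and (c) makes the first term of the exact sequence
$$ H_{p+1}(X,X^{-\ep})\longrightarrow H_p(X^{-\ep},X^{-c})\longrightarrow H_p(X,X^{-c}) $$
vanish. Hence $h_p\le b_p$ by (b). Now (\ref{local}) follows from (a), since $u_{p-1}\le M^L_{p-1}$ and
$u_p\le M^L_{p+1}$.

If all mean indices are positive, only finitely many closed characteristics have index below any given bound. So
(\ref{local}) always applies, and one $L$ serves for all $p\le q$. By (a), the left side of (\ref{global}) is then
$\sum_{p\le q}(-1)^ph_p-u_q\le\sum_{p\le q}b_p$. \hb

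\section{Index iteration theory for closed characteristics in $\R^6$}

Under (F), Long's iteration formula takes the following form.

\medskip

{\bf Theorem 3.1.} (cf. Theorems 1.2 and 1.3 of \cite{Lon1} and Theorem 8.3.1 of \cite{Lon2}) {\it For each
$y\in\T(\Sg)$ there are $r\in\{0,1,2\}$ and irrational numbers $\alpha_1,\ldots,\alpha_r\in(0,1)$, all depending on $y$,
such that
\begin{equation}
\mu(y^m)=m(\mu(y)-r)+r+2\sum_{j=1}^r[m\alpha_j],\qquad\forall\;m\in\N. \label{iter}
\end{equation}
If $r=2$, then $y$ is even.}

\medskip

In Long's notation, the normal form of the monodromy of $y$ is $N_1(1,1)\diamond U$ with $U\in{\rm Sp}(4)$ (Lemma 3.3 of
\cite{HuL}), and by (F) no eigenvalue of $U$ is a root of unity. The matrices $R(2\pi\alpha_j)$ are the rotation blocks of
$U$. Its other blocks add no terms to the formula. The last assertion holds because $N_1(1,1)$ and each rotation block
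contribute an odd number to $i(y,1)$.

From (\ref{iter}) we read off
\begin{equation}
\hat i(y)=\mu(y)-r+2\sum_{j=1}^r\alpha_j,\qquad
\mu(y^m)=m\,\hat i(y)+\sum_{j=1}^r\bigl(1-2\{m\alpha_j\}\bigr). \label{mean}
\end{equation}
In particular, $\hat i(y)$ is irrational when $r=1$.

\medskip

{\bf Lemma 3.2.} {\it Let $y\in\T(\Sg)$.

(i) If $\mu(y)-r$ is even, all $y^m$ are good; otherwise $y^m$ is good exactly for odd $m$. Thus $2k|\hat\chi(y)|$ of
the first $2k$ iterates are good.

(ii) If $\mu(y)\ge1$, then $\hat i(y)>0$ and $\mu(y^m)$ is non-decreasing in $m$.

(iii) If $\hat i(y)>0$, then $\mu(y)\ge0$.

(iv) If $\hat i(y)\in2\Z$, then $\mu(y^m)=m\,\hat i(y)$ for all $m\in\N$.}

\medskip

{\bf Proof.} (i) By (\ref{iter}), $\mu(y^m)-\mu(y)\equiv(m-1)(\mu(y)-r)\pmod2$.

(ii) Since $r\le1$ for odd $y$, we have $\mu(y)\ge r$. Now apply (\ref{iter}) and (\ref{mean}).

(iii) By (\ref{mean}), $\mu(y)>-r\ge-2$. The value $\mu(y)=-1$ would need $r=2$, but then $y$ is even.

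(iv) Here $r\ne1$, and the case $r=0$ is clear. If $r=2$, then $\mu(y^m)-m\,\hat i(y)$ is an even integer by
(\ref{iter}), and its absolute value is less than $2$ by (\ref{mean}). \hb

\medskip

The next lemma combines the simplest case of the common index jump theorem (Theorem 4.3 of \cite{LoZ}) with Claim 1 in
Section 4 of \cite{DLLW1}. We include its proof, which is the usual approximation argument (cf. also Lemma 3.1 of
\cite{FaZ}).

\medskip

{\bf Lemma 3.3.} {\it If all mean indices are positive, there are arbitrarily large $N\in\N$ and numbers $m_y\in\N$ such
that}
\begin{equation}
\mu(y^{2m_y\pm1})=2N\pm\mu(y)\quad\forall\;y\in\T(\Sg),\qquad\qquad
\sum_{y\in\T(\Sg)}2m_y\hat\chi(y)=N. \label{jump}
\end{equation}

{\bf Proof.} By Dirichlet's simultaneous approximation theorem, there is a sequence of integers $N\to\infty$ along which
the finitely many numbers $N/\hat i(y)$ and $N\alpha_j(y)/\hat i(y)$ all tend to $0$ modulo $1$. Let $m_y$ be an integer
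nearest to $N/\hat i(y)$. Then $m_y=N/\hat i(y)+o(1)$, so $m_y\alpha_j\to0$ modulo $1$. As $0<\alpha_j<1$, it follows that
$$ \{(2m_y+1)\alpha_j\}\to\alpha_j,\qquad \{(2m_y-1)\alpha_j\}\to1-\alpha_j. $$
Hence (\ref{mean}) gives
$$ \mu(y^{2m_y\pm1})=2N\pm\Bigl(\hat i(y)+\sum_{j=1}^r(1-2\alpha_j)\Bigr)+o(1)=2N\pm\mu(y)+o(1), $$
and (\ref{res}) gives $\sum_y2m_y\hat\chi(y)=N+o(1)$. Both sides of each equation in (\ref{jump}) are integers, so the
errors vanish for large $N$ in the sequence. \hb

\section{Proof of the main theorem}

We keep the assumption (F) and argue in two steps.

\medskip

{\bf Step A:} {\it Counting the orbits when all prime indices are positive.}

\medskip

{\bf Theorem 4.1.} {\it If $\mu(y)\ge1$ for every $y\in\T(\Sg)$, then ${}^{\#}\T(\Sg)\ge3$.}

\medskip

{\bf Proof.} By Lemma 3.2 (ii), all mean indices are positive and all sequences $\mu(y^m)$ are non-decreasing. Let $e$ be
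the number of even prime closed characteristics. By (\ref{res}) we have $e\ge1$. Let $2s\ge2$ be the least of their
indices. Choose $N>s$ and $m_y$ by Lemma 3.3, and put
$$ q=2N-2s+1. $$
We count the good iterates of index at most $q$, using Lemma 3.2 (i).

If $y$ is even, every $y^m$ with $m<2m_y$ has index at most $2N-\mu(y)<q$. So at least $2m_y\hat\chi(y)-1$ good iterates
of $y$ are counted, and their indices are even.

If $y$ is odd, every $y^m$ with $m>2m_y$ has index at least $2N+\mu(y)>q$. So at most
$2m_y|\hat\chi(y)|=-2m_y\hat\chi(y)$ good iterates of $y$ are counted, and their indices are odd.

Summing over $y$ and using (\ref{jump}) and (\ref{global}), we obtain
\begin{equation}
N-e\;\le\;\sum_{p\le q}(-1)^pM_p\;\le\;\sum_{p\le q}b_p\;=\;N-s-1.
\end{equation}
Thus $e\ge s+1$, which proves the theorem when $s\ge2$. When $s=1$, we have $e\ge2$ and $M_2\ge1$. Since $b_2=0$,
(\ref{local}) provides a good iterate of index $1$ or $3$. Its underlying prime closed characteristic is odd, so it is
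a third one. \hb

\medskip

{\bf Step B:} {\it Determining the indices when there are at most two orbits.}

\medskip

{\bf Theorem 4.2.} {\it If ${}^{\#}\T(\Sg)\le2$, then $\T(\Sg)=\{y_1,y_2\}$ with $\mu(y_1)=0$ and $\mu(y_2)=1$.}

\medskip

{\bf Proof.} We first show that all mean indices are positive. By (\ref{res}), some $y\in\T(\Sg)$ has $\hat i(y)>0$.
Suppose that $\T(\Sg)=\{x,y\}$ with $\hat i(x)\le0$. Since $\hat\chi(x)\ne0$, the two identities (\ref{res}) give
$$ \hat i(x)=0,\qquad \hat i(y)=2\hat\chi(y). $$
So $y$ is even, and $r(y)\ne1$ because $\hat i(y)$ is rational. By Lemma 3.2 (i) we get $\hat\chi(y)=1$, that is,
$\hat i(y)=2$. Lemma 3.2 (iv) now yields
$$ \mu(x^m)=0,\qquad\mu(y^m)=2m,\qquad\forall\;m\in\N. $$
Only $y$ and $y^2$ have index in $[2,4]$, so (\ref{local}) applies with $p=2$. It reads $1=M_2\le b_2+M_1+M_3=0$, which
is absurd.

Hence all mean indices are positive, and $\mu\ge0$ on $\T(\Sg)$ by Lemma 3.2 (iii). By Theorem 4.1, some
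$y_1\in\T(\Sg)$ has $\mu(y_1)=0$. Then (\ref{local}) with $p=0$ provides a good iterate $y_2^m$ of index $\pm1$, where
$y_2\in\T(\Sg)$. The orbit $y_2$ is odd, so $\mu(y_2)\ge1$. By Lemma 3.2 (ii),
$$ 1\le\mu(y_2)\le\mu(y_2^m)\le1, $$
and therefore $\mu(y_2)=1$. \hb

\medskip

{\bf Proof of Theorem 1.1.} If ${}^{\#}\T(\Sg)\le2$, then (F) holds, and Theorem 4.2 gives prime closed characteristics
with $i(y_2,1)=0$ and $i(y_1,1)=-1$. Thus both (i) and (ii) fail. \hb

\end{document}
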